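\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\A{\mathcal A}
\def\N{\mathcal N}
\def\M{\mathcal M}
\def\J{\mathcal J}
\def\E{\mathcal E}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\h{\mathfrak h}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\z{\mathfrak z}

\begin{document}

\title[Poisson Fano manifolds with a source]{Degeneracy loci of Poisson Fano manifolds with a source}
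\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poisson Structure, Foliation, Degeneracy Locus, Formal Neighborhood}

\begin{abstract}
We prove Bondal's conjecture for Poisson Fano manifolds of any dimension whose Poisson structure has a contracting formal symmetry at one point. We also prove it for all Poisson structures on iterated projective bundles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\sloppy
\tableofcontents

\section{Introduction}

Let $\pi$ be a holomorphic Poisson structure on a projective manifold $X$, and let $D_{2k}(\pi)$ be the locus where $\pi$ has rank at most $2k$. On each Poisson subvariety, the symplectic leaves form a foliation whose canonical bundle is trivial away from the points where the rank drops. Foliations with trivial canonical class are very constrained, so one expects the rank to drop often. Bondal \cite{Bondal} conjectured that, when $X$ is Fano,
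\begin{equation}\label{E:bondal}
\dim D_{2k}(\pi)\ge 2k+1\qquad\text{whenever } 0\le 2k<\dim X .
\end{equation}

In this paper we show that these inequalities all follow from a condition on the formal germ of $\pi$ at a single point.

\subsection{Previous results}
Loray, Pereira and Touzet \cite{LPT}, motivated in part by Poisson geometry, described the codimension one foliations with numerically trivial canonical class on projective manifolds. Bondal's conjecture leads to foliations of the same kind, but of arbitrary codimension and on singular subvarieties.

Polishchuk \cite{Pol} proved \eqref{E:bondal} for the first proper degeneracy locus by means of Bott's vanishing theorem; see also \cite{Beauville}. Gualtieri and Pym \cite{GP} introduced modular residues and treated $D_{2n-4}$ in dimension $2n$. Druel, Pereira, Pym and Touzet \cite{DPPT} treated $D_{2n-4}$ in dimension $2n+1$. Together these results give the conjecture in dimension at most five. Aza \cite{Aza} showed that, if $D_{2k-2}\neq D_{2k}$, then at least one of the two loci satisfies \eqref{E:bondal}.

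\subsection{Main results}
We call $p\in X$ a \emph{source} of $\pi$ if there are formal coordinates $(b_1,\dots,b_\beta,y_1,\dots,y_N)$ at $p$, with $N\ge1$, and positive integers $w_j$, such that
\[
E=\sum_{j=1}^N w_jy_j\frac{\partial}{\partial y_j}
\]
preserves $\pi$. The \emph{rank} of the source is the generic rank of $\pi$ along $\{y=0\}$.

\begin{THM}\label{TI:source}
Let $\pi$ be a Poisson structure on a Fano manifold $X$. If $\pi$ has a source of rank $2r$, then $\dim D_{2k}(\pi)\ge 2k+1$ whenever $2r\le 2k<\dim X$. In particular, Bondal's conjecture holds for $\pi$ if it has a source of rank zero.
\end{THM}

Nothing is assumed about the generic rank of $\pi$, its singularities elsewhere, or the algebraicity of its leaves. The symmetry $E$ need not converge.

There is a source of rank zero as soon as some germ of Poisson vector field has a zero at which all eigenvalues have positive real part. Indeed, its semisimple part is formally linear, and there are positive integers satisfying all the rational linear relations among the eigenvalues. This covers the structures which are quadratic in some formal chart, and those invariant under a $\C^*$-action with finitely many fixed points. We do not know whether a source of rank zero always exists, and we do not prove the conjecture for all Fano manifolds.

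For projective bundles we need neither a source nor the Fano condition.

\begin{THM}\label{TI:bundle}
Let $f:X\to B$ be a surjective morphism of projective manifolds with general fiber $\P^m$, $m\ge 1$, and let $\pi$ be a Poisson structure on $X$.
\begin{enumerate}
\item If $\dim B\le 2k+1\le\dim X$, then $\dim D_{2k}(\pi)\ge 2k+1$.
\item If $f$ is a $\P^m$-bundle and the Poisson structure induced on $B$ satisfies \eqref{E:bondal}, then so does $\pi$.
\end{enumerate}
In particular, \eqref{E:bondal} holds for every Poisson structure on an iterated projective bundle, such as a product of projective spaces.
\end{THM}

Both results come from a statement about weighted affine spaces over a differential field. The terminology is explained in Section \ref{S:prelim}.

\begin{THM}\label{TI:cone}
Let $K$ be a field of characteristic zero with $\beta$ commuting derivations. Let $\Pi$ be a Poisson structure on $\Spec K[y_1,\dots,y_N]$, $N\ge1$, which is preserved by $E$. Let $S_k$ be the zero set of $\Pi^{k+1}\wedge E$. If $2k+2\le\beta+N$, then $\beta+\dim S_k\ge 2k+2$.
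\end{THM}

\subsection{Outline}
Suppose that Theorem \ref{TI:cone} fails. In Section \ref{S:prelim} we take a minimal Poisson subvariety $Z$ not contained in $S_k$, and a projective manifold $W$ mapping to the projectivization of $Z\setminus S_k$. In Section \ref{S:frames} we show that the formal type of $\Pi$ is constant along $W$. This gives a bundle of formal frames in the sense of Gelfand and Kazhdan \cite{GK}, to which Bott's argument \cite{Bott} applies. In Section \ref{S:tensors} we deduce that formal tensors invariant under Hamiltonian flows are polynomial.

Section \ref{S:barth} produces a semisimple formal symmetry $\nu$, which is well defined along $W$ up to Hamiltonian vector fields. It also computes the cohomology of the formal neighborhood of $W$, by the method of Hartshorne and Ogus \cite{Hart,Ogus}. Section \ref{S:derham} applies this to differential forms along the leaves. In Section \ref{S:symmetry} the hard Lefschetz theorem kills the obstruction to globalizing $\nu$, and we obtain a second grading preserved by $\Pi$. In Section \ref{S:proofs} we use the two gradings to decrease $N$. This step can increase $\beta$, so differential fields are needed even if one starts with $\beta=0$.

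\section{Preliminaries}\label{S:prelim}

\subsection{Poisson structures over differential fields}
Denote the derivations of $K$ by $\partial_{b_1},\dots,\partial_{b_\beta}$, and let $Y=\Spec K[y]$. The tangent module $T$ of $Y$ is the free module on the $\partial_{b_i}$ and the $\partial_{y_j}$. Tensors, Lie derivatives and Schouten brackets are given by the usual formulas in $\beta+N$ variables. A tensor $t$ has \emph{weight} $m$ if $L_Et=mt$. The symbol $\dim$ denotes dimension over $K$.

A Poisson structure is a bivector $\Pi$ with $[\Pi,\Pi]=0$, and we write $X_f=\Pi(df)$. A \emph{Poisson subvariety} is a closed subset whose ideal is stable under $E$ and under the image of $\Pi$. Its components, its singular locus and its intersections with the rank loci of $\Pi$ are again Poisson, cf.\ \cite{Seid}.

Theorem \ref{TI:cone} is insensitive to extensions of differential fields. We may therefore assume that $K$ is countable and \emph{existentially closed}: a finite system of differential polynomial equations and inequations which has a solution in a differential extension has one in $K$. Such a field is algebraically closed.

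\begin{lemma}\label{L:normal}
Consider a counterexample to Theorem \ref{TI:cone} with $N$ minimal, and then $\beta$ minimal. Then $\Pi(db_i,db_j)=0$ for all $i,j$. Without changing $S_k$, we can also assume that Hamiltonian vector fields preserve the volume form $db\wedge dy$.
\end{lemma}
\begin{proof}
Since $0\in S_k$, we have $\beta\le 2k+1$. If $\Pi(db_1,db_2)\ne0$, then $k\ge1$, and Dirac's bracket
\[
\Pi'=\Pi-\frac{\Pi(db_1)\wedge\Pi(db_2)}{\Pi(db_1,db_2)}
\]
is a Poisson structure involving only the other $\beta-2$ derivations. As $S_{k-1}(\Pi')=S_k(\Pi)$, this contradicts minimality.

The modular vector field $\chi:f\mapsto\operatorname{div}X_f$ preserves $\Pi$, has weight zero and is divergence free. Hence $\Pi+c\,\chi\wedge E$ is Poisson for $c\in\Q$, with modular vector field $(1\pm c\sum w_j)\chi$. Choose $c$ so that this vanishes.
\end{proof}

\subsection{Minimal subvarieties}
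Until the end of Section \ref{S:symmetry} we work with a counterexample normalized as in Lemma \ref{L:normal}, and write $S=S_k$. Thus $\beta+\dim S\le2k+1$.

Fix an embedding of fields $K\subset\C$. Taylor expansion gives an embedding of differential rings $K\to\C[[b]]$. Set $\O=\C[[b]][y]$, graded by weight. A \emph{minimal subvariety} is a Poisson subvariety which is minimal among those not contained in $S$. Our goal is the following.

\begin{prop}\label{P:key}
The generic rank of $\Pi$ on a minimal subvariety is at least $2k+4$. Moreover, $\Pi$ is preserved by a diagonalizable $\C[[b]]$-linear derivation of $\O$ of weight zero which is not a multiple of $E$.
\end{prop}

Fix a minimal subvariety $Z$. It is irreducible, $Z^\circ=Z\setminus S$ is smooth, and $\Pi$ has constant rank $2r$ on $Z^\circ$. The existence of a smaller Poisson subvariety not contained in $S$ is expressed by differential equations and inequations on finitely many coefficients. So $Z$ remains minimal over every differential extension of $K$.

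Let $Z_\C\subset\C^N$ be the complex variety obtained from $Z$. It is the fiber over $b=0$ of the subscheme of $\Spec\O$ defined by $Z$. The tangent space $T_zZ\subset\C^\beta\oplus\C^N$ of this subscheme at $z\in Z_\C^\circ$ surjects onto $\C^\beta$, with kernel $T_zZ_\C$.

\subsection{A compact test variety}
Cut the stack $(Z_\C\setminus0)/\C^*$ by $2k+1-\beta$ general hypersurfaces of large and divisible weight. The intersection $W_0$ is smooth, avoids $S$, and has dimension
\[
d=\beta+\dim Z-2k-2 .
\]
On $Z^\circ$ the space $\im\Pi+\C E$ has dimension at least $2k+3$, so
\begin{equation}\label{E:codim}
\dim T_zZ/(\im\Pi+\C E)<d .
\end{equation}
In particular $d\ge1$ and $W_0$ is irreducible. By passing the hypersurfaces through enough general points, we can assume that a homogeneous polynomial of weight at most $\max w_j$ which vanishes on $W_0$ vanishes on $Z_\C$.

A smooth separated Deligne--Mumford quotient stack with projective coarse space has a finite flat cover by a smooth projective scheme \cite{KV}. Let $W\to W_0$ be a connected such cover, $L$ the pull-back of $\O(1)$, and $\theta=c_1(L)$. The line bundle $L$ is ample. We will freely replace $W$ by finite \'etale covers.

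\subsection{Infinite dimensional spaces}
A \emph{linearly compact} space is an at most countable product of copies of $\C$, each with the discrete topology. Linear maps between such spaces, and elements of their duals, are assumed continuous. These maps have closed image. Surjections have sections, which can be chosen equivariant under a reductive group.

Smooth forms with values in a linearly compact space are defined coordinatewise. A form with values in an increasing union of such spaces must take its values in one of them. A form with values in $\Hom(V,V')$ must be, modulo each open subspace of $V'$, a finite sum of scalar forms times linear maps.

\section{Formal frames}\label{S:frames}

For $x\in W$ choose a lift $\tilde x\in Z_\C^\circ$, and let $R_x=\bigoplus_{m\in\mathbb Z} R_{x,m}$, where $R_{x,m}$ is the $m$-eigenspace of $E$ in $\C[[b,y-\tilde x]]$. As a graded $\O$-algebra, $R_x$ does not depend on the lift. Fix $x_0\in W$ and put $R=R_{x_0}$. Then $R=R_0[s^{\pm1}]$, where $s$ has weight one and $R_0$ is a power series ring, with maximal ideal $\n$.

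A homogeneous tensor $t$ is \emph{invariant} if $L_{X_f}t=0$ for all functions $f$. This is a system of linear differential equations, defined over $K$, on the coefficients of $t$. Let $\Sigma$ be the countable collection formed by the ideal of $Z$ and all invariant tensors on $Y$. It contains $\Pi$ and the volume form.

A \emph{frame} at $x$ is a continuous graded isomorphism of $\C$-algebras $\varphi:R_x\to R$ which preserves each member of $\Sigma$. The frames at $x_0$ form a pro-algebraic group $G$. Let $\p$ be the Lie algebra of continuous derivations of $R$ of weight zero which preserve $\Sigma$. Those which preserve $\n$ form the subalgebra $\p_0=\Lie G$.

\begin{lemma}\label{L:homog}
The frames form a holomorphic principal $G$-bundle $P\to W$. The subbundle $\mathcal D$ of $TZ/\C E$ associated with $\p/\p_0$ is the inverse image of a fixed subspace of $\C^\beta$.
\end{lemma}
\begin{proof}
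Take the jets, of some finite order, of $E$ and of finitely many members of $\Sigma$, in coordinates centered at a variable point. This defines a morphism $j$ from $Z^\circ$ to a variety over $\Q$. On this variety acts the product $\Gamma$ of a group of jets of diffeomorphisms with $\mathbb G_m$, the latter scaling each tensor according to its weight.

\'Etale locally, let $s$ be a root of weight one of a coordinate. The Hamiltonian vector fields of $b_i$, $\log s$ and $y_js^{-w_j}$ span $\im\Pi$ and preserve $E$ and $\Sigma$. So $dj$ sends them, and also $E$, to vectors tangent to the $\Gamma$-orbits. Consequently, inverse images of $\Gamma$-stable closed subsets defined over $\Q$ are Poisson.

By Rosenlicht's theorem \cite{Ros}, the closure over $\Q$ of $\Gamma\cdot j(Z^\circ)$ contains a smooth dense $\Gamma$-stable open set $U$ with a smooth geometric quotient $U\to U/\Gamma$, which we may take to be affine. By minimality $j(Z^\circ)\subset U$. If $f$ is the pull-back of a function on $U/\Gamma$, the level sets $\{f=c\}$, $c\in\Q$, are Poisson. By minimality again, $f\in K$.

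Therefore all points of $Z_\C^\circ$ are sent to a single orbit. A vector of $T_zZ$ is sent to the tangent space of this orbit if, and only if, it is killed by all these $df$. This is a fixed condition on its component in $\C^\beta$. To conclude, pass to the limit. The inverse systems involved consist of nonempty torsors under algebraic groups, so they satisfy the Mittag-Leffler condition.
\end{proof}

After an \'etale cover we replace $G$ by its identity component. The form $\varpi=-d\varphi\circ\varphi^{-1}$ on $P$ takes values in $\p$ and satisfies $d\varpi+\frac12[\varpi,\varpi]=0$. By a \emph{module} we mean a linearly compact space with compatible continuous actions of $\p$ and $G$. The bundle on $W$ associated with a module has the flat connection $D=d+\varpi$. Tensors with coefficients in $\O$ define flat sections.

The space $\h=\{X_f: f\in R_0\oplus\C\log s\}$ is a closed $G$-stable ideal of $\p$. Put $\h_0=\h\cap\p_0$. The group $G$ is the semidirect product of a pro-unipotent group and a finite dimensional reductive group $M$. Let $\z$ be the center of $\m=\Lie M$, and $\pr:\p_0\to\z$ the projection. First Chern classes of associated line bundles define a linear map $c_1:\z^*\to H^2(W,\C)$. The weight $\ell$ of $R_1/\n R_1$ satisfies $c_1(\ell)=\theta$. We choose $s$ to be an eigenvector of $M$.

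\begin{lemma}\label{L:bott}
If $\mu\in\z^*$ vanishes on $\pr(\h_0)$, then $c_1(\mu)^d=0$.
\end{lemma}
\begin{proof}
Extend $\mu\circ\pr$ by zero on $\h$. This gives a character of $\h+\p_0$, which we extend to an $M$-invariant linear form $\tilde\mu$ on $\p$. On a smooth reduction of $P$ to $M$, the class $c_1(\mu)$ is represented by a multiple of $\tilde\mu([\varpi,\varpi])$. This form lies in the ideal generated by the components of $\varpi$ modulo $\h+\p_0$. By \eqref{E:codim} there are fewer than $d$ of them.
\end{proof}

\begin{cor}\label{C:rank}
We have $E\in\im\Pi$ along $W$, and $2r\ge2k+4$. Moreover $d\ge2$, and if $d=2$ then $\im\Pi=TZ$.
\end{cor}
\begin{proof}
The value of $\eta\in\h_0$ at $\tilde x_0$ is $\ell(\pr\eta)E$. Since $\theta^d\neq0$, it is nonzero for some $\eta$. Thus $E\in\im\Pi$, and $\Pi^{k+1}\wedge E\ne0$ forces $r\ge k+2$. Finally, $d=\dim(T_zZ/\im\Pi)+2r-2k-2$.
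\end{proof}

\section{Invariant tensors}\label{S:tensors}

\begin{prop}\label{P:tensors}
An invariant tensor with coefficients in $R$ has coefficients in $\O$. It is preserved by all frames and by $\p$.
\end{prop}

We first prove an asymptotic form of this statement. The tensors of a given type and weight form a finite sum $\mathcal T=\bigoplus R_{m_i}$. Choose $m\ge0$ with $m\ge m_i$ for all $i$. The invariant tensors form a submodule of $\mathcal T$ on which $\h$ acts trivially. Let $r(j)$ be the dimension of its image in $\mathcal T/\n^{j+1}\mathcal T$. This image defines a subbundle $\E$ of the bundle $\J$ associated with $\mathcal T/\n^{j+1}\mathcal T$.

Expansion in the monomials $b^I$ splits $\J$ into bundles of $(j-|I|)$-jets of homogeneous functions of $y$. Let $\J'$ be the sum of those with $j-|I|>m$, and $\J''$ the sum of the others. On a summand, the derivatives $\partial_y^A$ with $|A|\le j-|I|$ give maps to $L^{m_i-w\cdot A}$. Together they embed $\J$ as a subbundle of a sum of line bundles. We call a derivative \emph{negative} if it is defined on a summand of $\J'$ and $m_i-w\cdot A<0$.

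On a summand of $\J'$, the common kernel of the negative derivatives is the trivial bundle of polynomials of weight $m_i$. Indeed, a jet in this kernel is represented by a polynomial $p$ of degree at most $m$. The polynomial $(E-m_i)p$ vanishes to order greater than $m$, so it is zero. It follows that $\J'^*$ and $\J''^*\otimes L^m$ are nef.

\begin{lemma}\label{L:asympt}
The generic rank $n(j)$ of the family of negative derivatives on $\E$ is at most $C\,(r(j)-r(j-m-1))$, with $C$ independent of $j$.
\end{lemma}
\begin{proof}
Put $\delta=r(j)-r(j-m-1)$ and $n=n(j)$, and assume $n>0$. At every point, the kernel of $\E\to\J'$ has dimension at most $\delta$. Hence $\det\E^*$ is a quotient of a sum of bundles $\bigwedge^a\J'^*\otimes\bigwedge^{a'}\J''^*$ with $a'\le\delta$. So the class $u=c_1(\E^*)+m\delta\theta$ is nef.

At a general point, $\E^*$ has a basis made of $n$ negative derivatives, further elements of $\J'^*$, and at most $\delta$ elements of $\J''^*$. Thus $\det\E^*\otimes L^{m\delta-n}$ receives a nonzero map from a nef bundle, and $u-n\theta$ is pseudo-effective. It follows that $u^d>0$ and $u^{d-i}\theta^i\le n^{-i}u^d$ for all $i$. By Lemma \ref{L:bott},
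\[
0=(u-m\delta\theta)^d\ge u^d\left(2-(1+m\delta/n)^d\right).
\]
Hence $n\le m\delta/(2^{1/d}-1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:tensors}]
Let $t\ne0$ be invariant. Write $r_a(j)$ and $n_a(j)$ for the numbers above attached to the type and weight of $t^{\otimes a}$. In what follows, constants $C$ may depend on $a$ but not on $j$.

Suppose that a component $t^0$ of $t$ is not in $\Frac\O$. On pairs of elements of $\O$ of fixed weights, $(v,v')\mapsto t^0v-v'$ is then an injective $\C[[b]]$-linear map on a free module of finite rank. It remains injective when we keep only finitely many Taylor coefficients in $y-\tilde x_0$. By Cramer's rule, if $t^0v-v'$ vanishes to order $j$ at $\tilde x_0$, then $v$ vanishes to order $j-C$.

Now let $v$ be an invariant tensor with the type and weight of $t^{\otimes a}$. If the negative derivatives of the $j$-jets of $v$ and $t\otimes v$ vanish at $x_0$, then both tensors are polynomial up to order $j-C$. Hence $v$ vanishes to order $j-C$, for a larger $C$. By Lemma \ref{L:asympt},
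\[
r_a(j-C)\le n_a(j)+n_{a+1}(j)\le C\sum_{i=a}^{a+1}\big(r_i(j)-r_i(j-C)\big).
\]
Summing over $J<j\le2J$ gives $J\,r_a(J-C)\le C^2(r_a(2J)+r_{a+1}(2J))$. So the growth exponents $\delta_a=\limsup_j\log r_a(j)/\log j$ satisfy $\delta_{a+1}\ge\delta_a+1$. This is absurd, since $0\le\delta_a\le\beta+N$.

We can thus write $t=t'/v$ in lowest terms over the factorial ring $\O$, with $v$ homogeneous. Since $t$ is regular at $\tilde x_0$, we have $v(\tilde x_0)\ne0$. Since $t$ is invariant, the ideal $(v)$ is Poisson. If $v$ had positive weight, it would cut on $Z$, over $\Frac\C[[b]]$, a Poisson subvariety of codimension one. But $S\cap Z$ has codimension at least $d+1$ in $Z$, so this contradicts minimality. Hence $v$ is a unit.

Finally, $t$ is a $b$-adic limit of $\C$-linear combinations of members of $\Sigma$. Otherwise some $K$-linear relation among finitely many derivatives of the coefficients would hold for all invariant tensors over $K$ of this type and weight, but not for $t$. This contradicts existential closedness. The last assertion follows.
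\end{proof}

Let $2\rho$ be the generic rank of $\Pi$ on $Y$, and let $\p'=\{\xi\in\p:\xi\wedge\Pi^\rho=0\}$ be the ideal of vector fields tangent to the general leaves.

\begin{cor}\label{C:abelian}
For $\xi\in\p$, the tensor $\xi\wedge\Pi^\rho$ has coefficients in $\O$ and is preserved by all frames. Both $\p$ and $G$ act trivially on $\p/\p'$.
\end{cor}
\begin{proof}
The tensor is invariant, because $[X_f,\xi]=-X_{\xi f}$.
\end{proof}

\section{Cohomology of the formal neighborhood}\label{S:barth}

\subsection{A semisimple symmetry}
Let $\z_0\subset\z$ be the annihilator of $\ker c_1$. It is defined over $\Q$.

\begin{lemma}\label{L:nu}
There exists $\nu\in\z_0$ with $\ell(\nu)=1$ and $[\nu,\p]\subset\h$.
\end{lemma}
\begin{proof}
If $\ell$ vanished on $\z_0\cap\pr(\h_0)$, it would be congruent modulo $\ker c_1$ to a form vanishing on $\pr(\h_0)$. Lemma \ref{L:bott} would give $\theta^d=0$. So there is $\nu\in\z_0\cap\pr(\h_0)$ with $\ell(\nu)=1$.

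Let $G'$ be the kernel of the action of $G$ on $\p/\h$. Its Lie algebra contains $\h_0$. As $G'$ is normal, $G'\cap M$ is a Levi subgroup of $G'$. Its Lie algebra is an ideal of $\m$ containing the projection of $\h_0$, and therefore containing $\pr(\h_0)$.
\end{proof}

\subsection{Reduction of the structure group}
Let $G_1\subset G$ be the identity component of the common kernel of the characters whose associated line bundles are torsion. Let $M_0\subset M\cap G_1$ be the connected subgroup with Lie algebra $\m_0=[\m,\m]\oplus\z_0$. After an \'etale cover, $P$ has a holomorphic reduction $P_1$ to $G_1$, and $P_1$ has a smooth reduction $Q$ to a maximal compact subgroup of $M_0$. By construction $c_1$ is injective on $\z_0^*$. Equivalently,
\begin{equation}\label{E:closed}
\text{every invariant closed $1$-form on $Q$ vanishes on $\m_0$.}
\end{equation}

The form $\omega=\varpi\bmod\p'$ is closed by Corollary \ref{C:abelian}. So $\m_0\subset\p'$, and $\omega$ descends from $Q$ to $W$. Modulo the image of $\Lie G_1$, it is a holomorphic $1$-form. Its exact part is therefore the differential of a function with values in this image. We lift this function to the $M_0$-invariant part of $\Lie G_1$ and use its exponential to change $Q$. After this, $\omega$ is harmonic:
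\[
\varpi\equiv\sum_{i=1}^e\omega_i\,\xi_i \mod \p' .
\]
Here the $\omega_i$ are linearly independent harmonic $1$-forms on $W$, and the $\xi_i\in\p$ are $M_0$-invariant and independent modulo $\p'$. On $Q$, the form $\varpi$ takes values in the subalgebra $\q=\p'+\langle\xi_1,\dots,\xi_e\rangle$.

We call a module $V$ \emph{abelian} if $\p'$ acts trivially on it. Then $G_1$ acts through a commutative quotient and $M_0$ acts trivially. So the bundle associated with $V^*$ is a union of iterated extensions of numerically trivial line bundles.

\begin{lemma}\label{L:flat}
If $V$ is abelian, a flat section $f:Q\to V^*$ is constant and killed by $\q$.
\end{lemma}
\begin{proof}
Nontrivial characters of $G_1$ give nontrivial line bundles. Since $f$ is holomorphic, it takes values in a finite dimensional subspace on which $G_1$ acts unipotently. Choose an invariant flag in this subspace. We have $\bar\partial f=-\omega^{0,1}f$, and $\omega^{0,1}$ takes values in the image of $\Lie G_1$. If $f$ is constant modulo one step of the flag, then modulo the next step $\bar\partial f$ is harmonic, hence zero. So $f$ is constant. Then $\sum\omega_i\,\xi_if=0$, which gives $\xi_if=0$.
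\end{proof}

\subsection{A theorem of Barth type}
Let $\M$ be a graded $\O$-module. The bundle $J\M$ on $W$ with fiber $(R_x\otimes_\O\M)_0$ has a natural flat connection $D$, for which the elements of $\M_0$ are flat. For a module $V$, let $C(V,\M)$ be the complex of smooth forms on $W$ with values in the bundle $\Hom(V,J\M)$.

Extend $\ell$ to an $M_0$-invariant linear form $\tilde\ell$ on $\p$. The form $\Theta=-d\tilde\ell(\varpi)$ descends to $W$ and represents a nonzero multiple of $\theta$. Let $B(V,\M)$ be the complex of forms with values in $\Hom(V,\M_0)$, with an exterior variable $\vartheta$ of degree one adjoined and $d\vartheta=\Theta$. There is a morphism of complexes
\[
\Psi:B(V,\M)\to C(V,\M),\qquad \vartheta\mapsto\varpi(\log s)-\tilde\ell(\varpi).
\]
We say that $\M$ is \emph{good} if it is a direct summand of an increasing union of graded free modules of finite rank.

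\begin{prop}\label{P:barth}
If $V$ is abelian and $\M$ is good, then $H^p(\Psi)$ is bijective for $p<d$ and injective for $p=d$.
\end{prop}
\begin{proof}
It suffices to treat $\M=\O(m)$. Both complexes are then products indexed by the monomials in $b$, so we may disregard these variables in $\M$ and $J\M$. The space $F^p=\bigoplus_mH^p(C(V,\O(m)))$ is a graded module over the Weyl algebra in the variables $y$, on which $E$ acts by the degree.

We claim that $F^p$ is bounded below for $p<d$. Filter the complex by holomorphic degree on $W$, by the order of jets, and by a composition series of $V^*$. It suffices to prove that
\[
H^p(W,\Omega_W^a\otimes\Lambda\otimes\Sym^j\mathcal S^*\otimes L^m)=0\qquad(p<d,\ m\ll0),
\]
uniformly in $j\ge0$ and in the numerically trivial line bundle $\Lambda$. Here $\mathcal S=(\bigoplus L^{w_i})/\O_W$ is the pull-back of the tangent bundle of weighted projective space. Since $\mathcal S\oplus L$ is ample, the vanishing follows from Serre duality and Fujita's theorem \cite[Theorem 1.4.35]{Laz} on $\P(\mathcal S\oplus L)$.

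So the $\partial_{y_j}$ act locally nilpotently on $F^p$ for $p<d$. By Kashiwara's lemma, $F^p=\C[y]\otimes F^p_{\rm hor}$, where $F^p_{\rm hor}$ is their common kernel. For every $p$ this kernel lies in degree zero, and $\C[y]\otimes F^p_{\rm hor}\to F^p$ is injective.

Now consider the double complex $C(V,\Omega^\bullet)$, where $\Omega^\bullet$ is the de Rham complex of $\C[y]$. By the formal Poincar\'e lemma, the cohomology of the fibers of $J\Omega^\bullet$ has basis $1,d\log s$. So $\vartheta\mapsto\Psi(\vartheta)+d\log s$ defines a quasi-isomorphism from $B(V,\O)$ to the total complex. The other spectral sequence has terms $(F^p\otimes\bigwedge^a\langle dy\rangle)_0$, which vanish for $p<d$ and $a>0$. Hence $\Psi$ identifies $H^p(B(V,\O))$ with $F^p_{\rm hor}$ for $p\le d$. The proposition follows.
\end{proof}

Write $C(\M)=C(\C,\M)$. Since $d\ge2$ and $\theta\ne0$, we obtain for good $\M$
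\begin{equation}\label{E:H01}
H^0(C(\M))=\M_0,\qquad H^1(C(\M))=H^1(W,\C)\otimes\M_0 .
\end{equation}

\section{Differential forms along the leaves}\label{S:derham}

In this section we assume $d\ge3$.

\subsection{The complexes}
Following Jouanolou's device \cite{Jou}, we replace the open set $\{\Pi^\rho\ne0\}\subset\Spec\O$ by an affine bundle over it. This is $Y'=\Spec\O'$, where
\[
\O'=\Sym\Big(\bigwedge\nolimits^{2\rho}T\Big)\big/(\Pi^\rho-1).
\]
The ring $\O'$ is the increasing union of the free modules $\Sym^j\bigwedge^{2\rho}T$. So finitely generated graded projective $\O'$-modules are good.

For $0\le i\le e$, let $A_i$ be the module of pairs $(v,t)\in T_{Y'}\oplus\O'^{\,i}$ such that the projection $\bar v$ of $v$ satisfies
\[
\bar v\wedge\Pi^\rho=\sum_{j\le i}t_j\,(\xi_j\wedge\Pi^\rho).
\]
This makes sense over $\O$ by Corollary \ref{C:abelian}. The module $A_0$ is the tangent bundle of the pull-back of the symplectic foliation, and $A_i$ is an extension of $\O'^{\,i}$ by $A_0$. It is a Lie algebroid for the bracket $([v,v'],vt'-v't)$. To see this, extend scalars to $R$: the natural lifts of the $\xi_j$ to $Y'$ normalize $A_0$ and commute modulo $A_0$. The coordinates $t_j$ define closed $1$-forms $\gamma_j$ on $A_i$.

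Let $\A_i$ and $\N_i$ be the parts of weight zero of the de Rham complexes $\bigwedge A_i^*$ and $R\otimes_\O\bigwedge A_i^*$. The Lie algebra $\p$ and the group $G$ act on $\N_i$, and the associated bundle is $J\bigwedge A_i^*$. Each $\eta\in\p'+\langle\xi_1,\dots,\xi_i\rangle$ defines a section of $R\otimes A_i$ with $t$ constant, and acts by $L_\eta=di_\eta+i_\eta d$.

Filter these complexes by the degree in the fiber coordinates of $Y'$ and their differentials. Then $\N_i$ is an increasing union of complexes of modules $\N_i^{(j)}$, which are stable under the contractions above.

The space $\mathcal C=H^0(\N_0)$ consists of Casimir functions $f\in\Frac R$ such that $f\cdot(\Pi^\rho)^{\otimes j}$ has coefficients in $R$ for some $j$. By Proposition \ref{P:tensors}, $\p$ acts trivially on $\mathcal C$. Thus its elements are also closed in $\N_e$.

\subsection{Local classes are global}

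\begin{lemma}\label{L:global}
Let $\alpha\in\N_i^{(j)}$ be closed of degree at most two, and fix $\varphi\in Q$. The following hold in $\N_i^{(j')}$, for some $j'$ depending only on $j$.
\begin{enumerate}
\item The form $L_\eta\alpha$ is exact for every $\eta\in\q$.
\item The form $\alpha$ is cohomologous to $\varphi(\alpha_1)+d\log s\wedge\varphi(\alpha_2)$ for some closed $\alpha_1,\alpha_2\in\A_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a module $V$, the rule $\vartheta\mapsto\Psi(\vartheta)+d\log s$ defines a morphism of total complexes
\[
\Psi':B\Big(V,\bigwedge A_i^*\Big)\to C\Big(V,\bigwedge A_i^*\Big).
\]
If $V$ is abelian, its cone is acyclic in degrees at most two, by Proposition \ref{P:barth}.

Now take for $V$ the canonical truncation $\tau_{\le2}\N_i^{(j)}$. Its cohomology modules lie in degrees $0,1,2$, and they are abelian by Cartan's formula. By d\'evissage, the cone of $\Psi'$ for this complex is acyclic in degree zero. The inclusion $V\to\N_i$ is a cocycle of degree zero, so it is cohomologous to $\Psi'(\tau)$ for a cocycle $\tau$.

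Let $\tau_0$ be the component of $\tau$ which is a $0$-form on $W$. At each $\varphi\in Q$ it is a chain map $V\to\A_i\oplus\vartheta\A_i$. Its composite with $\alpha_1+\vartheta\alpha_2\mapsto\varphi(\alpha_1)+d\log s\wedge\varphi(\alpha_2)$ is homotopic to the inclusion. This proves (2).

The next component of the cocycle equation says that the maps induced by $\tau_0$ on cohomology form a flat section. By Lemma \ref{L:flat}, these maps kill $\q\cdot H^*(V)$. This proves (1).
\end{proof}

\begin{lemma}\label{L:extend}
For closed $M_0$-invariant forms of degree at most two, the following hold.
\begin{enumerate}
\item Such a form in $\N_0$ is the restriction of such a form in $\N_e$.
\item If $\alpha\in\N_e$ is such a form and $\kappa\in\m_0$, then $i_\kappa\alpha-\ell(\kappa)\,i_\nu\alpha$ is exact.
\end{enumerate}
The loss in the filtration is bounded as in Lemma \ref{L:global}.
\end{lemma}
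\begin{proof}
(1) For $\alpha\in\N_{i-1}$, let $\tilde\alpha\in\N_i$ be the extension killed by $i_{\xi_i}$. If $\alpha$ is closed, then $d\tilde\alpha=\gamma_i\wedge\widetilde{L_{\xi_i}\alpha}$. By Lemma \ref{L:global} we can write $L_{\xi_i}\alpha=d\alpha'$, and then $\tilde\alpha+\gamma_i\wedge\tilde\alpha'$ is closed. Iterate, and average over $M_0$.

(2) It suffices to test against $M_0$-invariant linear forms $\lambda$ on $\N_e^{(j')}$ which kill exact forms. Let $\alpha_1\in\A_e$ be closed, and view it as the function $\varphi\mapsto\varphi(\alpha_1)$ on $Q$. The equation $D\alpha_1=0$ and the Maurer--Cartan equation show that the differential on $Q$ of $i_\varpi\alpha_1$ takes the value
\[
-i_{[\eta,\eta']}\alpha_1-i_{\eta'}L_\eta\alpha_1+i_\eta L_{\eta'}\alpha_1=-d(i_\eta i_{\eta'}\alpha_1)
\]
on two vectors with $\varpi$-components $\eta,\eta'$. So $\lambda(i_\varpi\alpha_1)$ is an invariant closed $1$-form on $Q$, and \eqref{E:closed} gives $\lambda(i_\kappa\varphi(\alpha_1))=0$. The same holds for the linear form $\lambda(d\log s\wedge\cdot)$ and for $\alpha_2$. Writing $\alpha$ as in Lemma \ref{L:global}, we get $\lambda(i_\kappa\alpha)=\ell(\kappa)\lambda(\varphi(\alpha_2))$. Since $\ell(\nu)=1$, the result follows.
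\end{proof}

\section{A second grading}\label{S:symmetry}

\subsection{Vanishing of the obstruction}
Casimir functions in $R_0$ are killed by $\nu$, by Proposition \ref{P:tensors}. By Lemma \ref{L:nu}, for each $\eta\in\p$ there is thus a unique $g(\eta)\in\nu(R_0)\subset\n$ with
\[
[\nu,\eta]=X_{g(\eta)} .
\]
The map $g$ is $M$-equivariant and vanishes on $\m$.

It is a cocycle. Indeed, its coboundary takes values in the Casimir functions by the Jacobi identity, so it suffices to test it on $\nu$-eigenvectors with eigenvalues $\lambda$ and $-\lambda$. If $\lambda=0$, all terms vanish. Otherwise the eigenvectors are $X_u$ and $X_v$ with $u,v$ eigenvectors, and the value is $-\lambda\{u,v\}-\lambda\{v,u\}=0$. Hence $g(\varpi)$ is a cocycle of degree one in $C(\O)$.

\begin{prop}\label{P:exact}
If $d\ge3$, then $g(\varpi)$ is exact in $C(\O)$.
\end{prop}
\begin{proof}
Let $\sigma\in\N_0$ be the symplectic form of the leaves, with the sign convention $i_{X_u}\sigma=du$. It is preserved by $\p$. Let $\tilde\sigma\in\N_e$ be a closed $M_0$-invariant extension. For $\eta\in\q$, let $\alpha_\eta$ be the restriction of $i_\eta\tilde\sigma$ to $\N_0$. It is closed, and Cartan's formulas give
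\begin{equation}\label{E:flux}
\alpha_{[\eta,\eta']}=L_\eta\alpha_{\eta'}-L_{\eta'}\alpha_\eta+d\big(\tilde\sigma(\eta,\eta')\big).
\end{equation}
By Lemma \ref{L:global}, the map $\eta\mapsto[\alpha_\eta]\in H^1(\N_0^{(j)})$ vanishes on brackets for $j$ large. By \eqref{E:closed} it vanishes on $\m_0$.

In particular, the closed form $i_\nu\tilde\sigma$ is cohomologous to $\sum c_i\gamma_i$ with $c_i\in\mathcal C$. Replace $\tilde\sigma$ by $\tilde\sigma-d\log s\wedge\sum c_i\gamma_i$. Then $i_\nu\tilde\sigma$ is exact in $\N_e$. By Lemma \ref{L:extend}, so is $i_\kappa\tilde\sigma$ for every $\kappa\in\m_0$.

Using Lemma \ref{L:extend} again, write in $\N_0$
\[
\alpha_\eta=\psi_\eta+du_\eta .
\]
Here $\psi_\eta\in\N_e$ is closed, $M_0$-invariant and a linear function of $[\alpha_\eta]$, and $\eta\mapsto u_\eta$ is linear and $M_0$-equivariant. Put $a(\eta)=\psi_\eta(\nu)\in\mathcal C$. Then $a$ vanishes on brackets and on $\m_0$, and $\psi_\eta(\kappa)=\ell(\kappa)a(\eta)$ for $\kappa\in\m_0$. We also have $\psi_\kappa=0$, and $du_\kappa=i_\kappa\tilde\sigma$ in $\N_e$. Therefore
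\begin{equation}\label{E:moment}
\eta u_\kappa=\tilde\sigma(\kappa,\eta)=-\alpha_\eta(\kappa)=-\ell(\kappa)a(\eta)-\kappa u_\eta .
\end{equation}

Define
\[
\Omega(\eta,\eta')=\tilde\sigma(\eta,\eta')+\big(\eta u_{\eta'}-\eta'u_\eta-u_{[\eta,\eta']}\big)+\big(\psi_{\eta'}(\eta)-\psi_\eta(\eta')\big).
\]
Each of the three summands is a $2$-cocycle of $\q$ with values in the functions $\N_0^0$. The first is one because $\tilde\sigma$ is closed, the second is a coboundary, and the third is a product of two $1$-cocycles. By \eqref{E:flux}, $\Omega$ takes values in the trivial module $\mathcal C$. By \eqref{E:moment} and equivariance,
\[
\Omega(\kappa,\eta)=\ell(\kappa)\,a(\eta)\qquad(\kappa\in\m_0).
\]

So the evaluation of $\Omega-\tilde\ell\wedge a$ on $\varpi$ descends to a $\mathcal C$-valued $2$-form on $W$. Its differential is $\Theta\wedge a(\varpi)$. By the hard Lefschetz theorem, the closed $1$-form $a(\varpi)$ is exact.

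Finally, $\nu u_\eta=u_{[\nu,\eta]}$ and $g(\eta)$ have the same differential in $\N_0$. Both lie in the image of $\nu$, so they are equal. Taking $\kappa=\nu$ in \eqref{E:moment} gives
\[
g(\varpi)=-Du_\nu-a(\varpi).
\]
Thus $g(\varpi)$ is exact in $C(\O')$. By \eqref{E:H01}, the map $H^1(C(\O))\to H^1(C(\O'))$ is injective.
\end{proof}

\subsection{A global vector field}

\begin{lemma}\label{L:constant}
A holomorphic section of $\mathcal D^*$ which vanishes on the image of $TW$ is the restriction of a form $\sum c_i\,db_i$ with $c_i\in\C$.
\end{lemma}
\begin{proof}
Its restriction to $TZ_\C/\C E$ is a section of the pull-back of the conormal bundle of $W_0$. This is a sum of negative powers of $L$, so the restriction vanishes. By Lemma \ref{L:homog}, what remains is a section of a trivial bundle.
\end{proof}

\begin{prop}\label{P:zeta}
There is a divergence free derivation $\zeta$ of $\O$ of weight zero, which preserves $\Pi$ and $Z$ and equals $E$ at every point of $Z_\C$. If $d\ge3$, then for every $\varphi\in Q$ the vector field $\varphi(\zeta)-\nu$ is Hamiltonian and vanishes at $\tilde x_0$.
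\end{prop}
\begin{proof}
By the choice of $W_0$, it suffices to have $\zeta=E$ at the points $\tilde x$, $x\in W$.

Suppose $d=2$. By Corollary \ref{C:rank}, $\Pi$ is inverse on $TZ$ to a closed $2$-form $\sigma$ of weight zero, and $\alpha=i_E\sigma$ is a section of $\mathcal D^*$. Pull $\sigma$ back to the $\C^*$-bundle over $W$, and subtract the product of a connection form with $\alpha$. The result descends to $W$ and shows that $\theta\cdot[\alpha|_W]=0$. By hard Lefschetz, $\alpha|_W=0$. Lemma \ref{L:constant} gives $\alpha=\sum c_i\,db_i$, and we take $\zeta=\sum c_iX_{b_i}$.

Suppose $d\ge3$. Choose an equivariant $f:Q\to R_0$ with $Df=g(\varpi)$. Let $\epsilon(\eta)=(\eta f)(0)$ for $\eta\in\p$. This is a smooth section of $\mathcal D^*$. Since $g$ takes values in $\n$, we have $d(f(0))+\epsilon(\varpi)=0$. The second term has type $(1,0)$, so $f(0)$ is holomorphic on $W$, hence constant. Thus $\epsilon$ vanishes on the image of $TW$.

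The section $\epsilon$ is holomorphic. Let $U$ be a vector on $Q$ lying over a vector of type $(0,1)$. Then $\eta=\varpi(U)\in\p_0$ and $Uf=g(\eta)-\eta f$. For $\eta'\in\p$, the cocycle identity gives $\eta'g(\eta)=\eta g(\eta')-g([\eta,\eta'])\in\n$. Hence
\[
(U\epsilon)(\eta')=-(\eta'\eta f)(0)=\epsilon([\eta,\eta']),
\]
which is the equation $\bar\partial\epsilon=0$.

By Lemma \ref{L:constant}, after subtracting a flat section $\sum c_ib_i$ from $f$, we have $\epsilon=0$. Then $df$ vanishes on $\im\Pi$ at $\tilde x_0$, so $X_f$ vanishes there. Moreover
\[
D(\nu+X_f)=[\varpi,\nu]+X_{g(\varpi)}=0 .
\]
By \eqref{E:H01}, $\nu+X_f$ is a derivation $\zeta$ of $\O$ of weight zero. It preserves $\Sigma$. It equals $E$ at the points $\tilde x$ because $\ell(\nu)=1$.
\end{proof}

\subsection{Proof of Proposition \ref{P:key}}
The first assertion is in Corollary \ref{C:rank}. The derivation $\zeta$ preserves the ideal $(b)$. We claim that its linear part on $\C^\beta$ is nilpotent.

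Consider the linear part of $\zeta-E$ on $T_{\tilde x}Z$. It preserves $\Pi$ and vanishes on $T_{\tilde x}Z_\C$. A covector in a generalized eigenspace with nonzero eigenvalue is therefore a combination of the $db_i$. Its image under $\Pi$ lies in $T_{\tilde x}Z_\C$ by Lemma \ref{L:normal}, and also in a generalized eigenspace with nonzero eigenvalue. So this image is zero. Hence $\im\Pi$ lies in the generalized kernel.

Let $\lambda\ne0$ be an eigenvalue on $\C^\beta$. By what precedes, the generalized $\lambda$-eigenbundle of $TZ/\im\Pi$ over $W$ is nonzero and trivial. This is impossible if $d=2$. If $d\ge3$, recall that a vector field tangent to a regular foliation and vanishing at a point acts trivially on the normal space there. So the eigenbundle is associated with an $M_0$-module on which $\nu$ acts by a nonzero scalar. Its first Chern class is nonzero, because $c_1$ is injective on $\z_0^*$. This contradiction proves the claim.

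Let $\zeta_s$ be the semisimple part of $\zeta$, in the Lie algebra of the pro-algebraic group of graded automorphisms of $\O$. It preserves $\Pi$, and by the claim it is $\C[[b]]$-linear. It is diagonal in suitable homogeneous coordinates. Its eigenvalues on these coordinates have sum zero, since $\zeta$ is divergence free. On the other hand, $\zeta_s=E$ on $Z_\C$. So $\zeta_s$ is not a multiple of $E$. \qed

\section{Proofs of the main results}\label{S:proofs}

\subsection{Proof of Theorem \ref{TI:cone}}
Take a counterexample as in Lemma \ref{L:normal}. The Poisson subvariety $\{\Pi^{k+2}=0\}$ contains no minimal subvariety, by Proposition \ref{P:key}. Hence
\begin{equation}\label{E:gap}
\Pi \text{ has rank at least } 2k+4 \text{ outside } S .
\end{equation}

Extend $K$ to $\Frac\C[[b]]$, and choose homogeneous coordinates $y_j$ in which the derivation of Proposition \ref{P:key} is diagonal. The constant diagonal vector fields preserving $\Pi$ form a space defined over $\Q$, of dimension at least two, which contains $E$. It therefore contains a vector field
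\[
E'=\sum w'_jy_j\frac{\partial}{\partial y_j}
\]
with integers $w'_j\ge0$, some zero and some positive. Let $V$ be the zero set of $E'$, and $N_1$ its dimension. Then $0<N_1<N$. The ideal of $V$ is spanned by the functions of positive $E'$-weight, so $V$ is a Poisson subvariety.

If $V\not\subset S$, then $\Pi^{k+1}\wedge E\ne0$ on $V$, so $2k+2\le\beta+N_1$. The restriction of $\Pi$ to $V$ is a counterexample with $N_1<N$ variables.

If $V\subset S$, adjoin to $K$ the $N_1$ coordinates with $w_j'=0$, together with their derivations. Over this field $K'$, view $\Pi$ as a Poisson structure in the remaining $N-N_1$ variables, graded by $E'$. By \eqref{E:gap} and the inclusion $V\subset S$, the zero set $S'$ of $\Pi^{k+1}\wedge E'$ lies in the generic fiber of the projection $S\to V$. Thus
\[
(\beta+N_1)+\dim_{K'}S'\le\beta+\dim S\le2k+1 .
\]
This is a counterexample with $N-N_1<N$ variables. Both cases contradict the minimality of $N$. \qed

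\subsection{Proof of Theorem \ref{TI:source}}
A subvariety is \emph{strong} if it is preserved by all germs of Poisson vector fields. Let $\chi$ denote a local modular vector field. The locus
\[
\Delta=\{\pi^{k+2}=0,\ \chi\wedge\pi^{k+1}=0\}
\]
is well defined and strong \cite{GP}. We use the following result of Gualtieri and Pym \cite[Lemma 16]{GP}, as stated in \cite{DPPT}. If $X$ is Fano and $V\subset\Delta$ is an irreducible closed strong subvariety not contained in $D_{2k}(\pi)$, then $\operatorname{sing}(V)\cup(V\cap D_{2k}(\pi))$ has dimension at least $2k+1$.

Let $2r\le2k<\dim X$, where $2r$ is now the rank of the source, and suppose $\dim D_{2k}(\pi)\le2k$. Then $\Delta\subset D_{2k}(\pi)$. Otherwise we could apply the result above to a minimal $V$, whose singular locus is strong and so lies in $D_{2k}(\pi)$.

Take the coordinates $(b,y)$ at the source, and let $\chi$ be the modular vector field of $db\wedge dy$. Both $\pi$ and $\chi$ have weight zero, so they are polynomial in $y$. Add a variable $b_0$ and set
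\[
\Pi=\pi+\chi\wedge\frac{\partial}{\partial b_0}.
\]
This is a Poisson structure of weight zero on $\C[[b_0,b]][y]$, and $\Pi^{k+2}$ vanishes exactly over $\Delta$. The zero set of $\Pi^{k+1}\wedge E$ lies in $\{\Pi^{k+2}=0\}\cup\{y=0\}$, hence over $D_{2k}(\pi)$. It is homogeneous, so its dimension can be computed in the completion at the origin, and is at most $2k+1$. Since $2k+2\le\dim X+1$, this contradicts Theorem \ref{TI:cone} for the field $\Frac\C[[b_0,b]]$. \qed

\subsection{Proof of Theorem \ref{TI:bundle}}
A Poisson structure $\pi$ on $\P^m_K$, $m\ge1$, over a differential field $K$ lifts to a Poisson structure $\Pi$ of weight zero on the affine cone. Indeed, the modular vector fields define an invariant Poisson structure on the $\mathbb G_m$-bundle of the canonical bundle \cite{Pol}. One pulls it back to that of $\O(-1)$ and extends it across the origin. The set $S_k$ is the cone over $D_{2k}(\pi)$. Assertion (1) is therefore Theorem \ref{TI:cone} for the geometric generic fiber of $f$.

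For (2) we need one more fact.

\begin{lemma}\label{L:point}
Over some extension of $K$, there is a point of $\P^m_K$ where the rank of $\pi$ equals that of the matrix $\pi(db_i,db_j)$.
\end{lemma}
\begin{proof}
Using Dirac's bracket as in Lemma \ref{L:normal}, we may assume that the matrix is zero. We argue by induction on $m$, the case $m=0$ being trivial. The $\pi(db_i)$ are linear vector fields preserving $\pi$. If they all vanish, apply Theorem \ref{TI:cone} with $\beta=k=0$.

Otherwise, let $v$ be a nonzero one. If $v$ is nilpotent, it generates a linear action of $\mathbb G_a$ preserving $\pi$. If not, the semisimple part of its Taylor expansion yields a nontrivial linear action of $\mathbb G_m$ over $\Frac\C[[b]]$ preserving $\pi$. In both cases, as the parameter tends to infinity, these automorphisms converge to a linear rational map onto a proper subspace. This map is Poisson, so its image is a Poisson subspace, and induction applies.
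\end{proof}

By (1), we may assume $2k<\dim B$. Let $B_0$ be a component of dimension at least $2k+1$ of the locus where the induced structure on $B$ has rank at most $2k$. Then $f^{-1}(B_0)$ is a Poisson subvariety of $X$. Lemma \ref{L:point}, applied to its geometric generic fiber, shows that $D_{2k}(\pi)\cap f^{-1}(B_0)$ dominates $B_0$. Hence $\dim D_{2k}(\pi)\ge2k+1$. \qed

\end{document}
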